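\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{Ramsey numbers of graphs with maximum degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with maximum degree at most two is a disjoint union of paths and cycles. Its Ramsey number has been known since the 1970s when it is a single cycle, a union of paths, or a union of triangles. We determine the Ramsey number of every sufficiently large graph of this kind. Suppose that $H$ has $n$ vertices, none of them isolated, vertex cover number $\tau$, exactly $k$ odd cycles, and a largest component of order $\ell$. Then $r(H)=n+\tau-1$ if $k=0$ and $r(H)=\max\{n+\tau-1,\,2\ell+k-2\}$ if $k\geq 1$, unless every component is a triangle, in which case the answer is larger by one.
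\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Ramsey number} $r(H)$ is the least $N$ for which a monochromatic copy of $H$ appears however the edges of $K_N$ are colored red and blue. Exact formulas for $r(H)$ are scarce, and several of the best known concern graphs with maximum degree at most two, that is, disjoint unions of paths and cycles.

The connected graphs in this class were dealt with early on. Writing $P_n$ and $C_n$ for the path and the cycle with $n$ vertices, Gerencs\'er and Gy\'arf\'as~\cite{GG} proved that $r(P_n)=n+\lfloor n/2\rfloor-1$. Rosta~\cite{Ros} and Faudree and Schelp~\cite{FS74} showed that, for $n\geq 5$,
\[
r(C_n)=3n/2-1\ \text{ if $n$ is even}\qquad\text{and}\qquad r(C_n)=2n-1\ \text{ if $n$ is odd}.
\]
Faudree and Schelp~\cite{FS76} went on to treat all disjoint unions of paths. If such a graph has $n$ vertices, none isolated, and $j$ components of odd order, then its Ramsey number is $n+(n-j)/2-1$.

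Much less is known for disconnected graphs that contain cycles. Let $mF$ denote the disjoint union of $m$ copies of $F$. In 1975, Burr, Erd\H{o}s, and Spencer~\cite{BES} proved that $r(mC_3)=5m$ for $m\geq 2$. Mizuno and Sato~\cite{MS} later settled the case of $mC_4$, and Denley~\cite{Den} obtained almost exact results for $mC_5$ and $mC_7$. For a general graph $F$ with independence number $\alpha(F)$ and no isolated vertices, it was shown in~\cite{BES} that
\[
r(mF)=(2|F|-\alpha(F))m+c(F)
\]
once $m$ is large in terms of $F$, where $c(F)$ does not depend on $m$. The same paper asked for the value of $c(F)$ and for the point at which this behavior sets in. Burr~\cite{Burr87} gave a finite procedure for computing $c(F)$, Buci\'c and Sudakov~\cite{BS} showed that a number of copies exponential in $|F|$ is enough, and Sulser and Truji\'c~\cite{ST} lowered this number substantially for sparse $F$. In all of this work, the components are small compared with the whole graph. It does not cover a union of two long cycles, for example, or a graph whose components have many different orders of magnitude.

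We determine the Ramsey number of every large graph with maximum degree at most two, with no restriction on the number, the orders, or the types of its components. Adding isolated vertices to a graph just replaces its Ramsey number by the maximum of that number and the new order, so we lose nothing by excluding them.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $H$ be a graph on $n\geq n_0$ vertices with maximum degree at most two and no isolated vertices. Let $\tau$ be its vertex cover number, $k$ its number of odd cycles, and $\ell$ the order of its largest component. Then
\[
r(H)=\begin{cases}
n+\tau-1 & \text{if } k=0,\\
n+\tau & \text{if } H=kC_3,\\
\max\{n+\tau-1,\ 2\ell+k-2\} & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The middle line is the theorem of Burr, Erd\H{o}s, and Spencer, so unions of triangles turn out to be the only large exception to the general formula. As a special case of Theorem~\ref{thm:main},
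\[
r(mC_j)=m\lceil 3j/2\rceil-1\qquad\text{whenever } j\geq 4,\ m\geq 2,\text{ and } mj\geq n_0.
\]
Thus $c(C_j)=-1$ for all $j\geq 4$, and for long cycles the eventual formula already holds with two copies. The theorem also shows how differently long cycles of the two parities respond to extra components. For large even $\ell$, adding one disjoint triangle to $C_\ell$ raises the Ramsey number from $3\ell/2-1$ to $2\ell-1$. For large odd $\ell$, we may add any disjoint paths and even cycles with at most $(\ell-1)/3$ vertices in total without changing it.

The lower bounds in Theorem~\ref{thm:main} come from two familiar colorings (see~\cite{BES,Burr81}). In the first, there are $n+\tau-2$ vertices and the blue edges form a clique of order $n-1$. This clique is too small for $H$, and the other $\tau-1$ vertices cover all the red edges, so $r(H)\geq n+\tau-1$. In the second, which requires $k\geq 1$, there are $2\ell+k-3$ vertices and the blue edges form two disjoint cliques of order $\ell-1$. Neither clique has room for the largest component of $H$, and every red odd cycle uses one of the other $k-1$ vertices, so $r(H)\geq 2\ell+k-2$.

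Our argument uses the regularity lemma, so the value it gives for $n_0$ is very large, and finitely many graphs are left undecided. We expect that only two of them behave differently.

\begin{conjecture}
The formula in Theorem~\ref{thm:main} holds for every graph with maximum degree at most two and no isolated vertices, other than $C_3$ and $C_4$.
\end{conjecture}

It remains to prove the upper bound. We deduce it from a stability lemma in Section~\ref{sec:main} and prove that lemma in Section~\ref{sec:stab}. Throughout, $n$ is assumed to be sufficiently large and the constants implicit in $O(\cdot)$ are absolute.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with some notation. For a graph $F$ with maximum degree at most two, let $|F|$ be its order, $k(F)$ its number of odd cycles, and $\mu(F)$ the sum of $\lfloor |C|/2\rfloor$ over its components $C$. The vertex cover number and the independence number of $F$ are
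\[
\tau(F)=\mu(F)+k(F)\qquad\text{and}\qquad \alpha(F)=|F|-\tau(F).
\]
A \emph{standard cover} of $F$ consists of a smallest side of each bipartite component and the complement of a maximum independent set in each odd cycle. It has $\tau(F)$ vertices and spans exactly $k(F)$ edges, one in each odd cycle. Giving one end of each of these edges a third color, we get a proper coloring of $F$ with classes of sizes $\alpha(F)$, $\mu(F)$, and $k(F)$, which we call a \emph{standard coloring}. If $F$ has no isolated vertices, then one checks component by component that
\begin{equation}\label{eq:basic}
k(F)\leq \frac{|F|}{3}\leq\mu(F)\leq\min\{\alpha(F),\tau(F)\}\qquad\text{and}\qquad \max\{\alpha(F),\tau(F)\}\leq \frac{2|F|}{3}.
\end{equation}
In particular, each of $\alpha(F)$ and $\tau(F)$ is at most twice the other. We also put
\[
\sigma(F)=\mu(F)-k(F)=\tau(F)-2k(F).
\]
This quantity is additive over components. A component $C$ with at least two vertices has $\sigma(C)\geq (|C|-3)/2$, and it has $\sigma(C)\geq 1$ unless it is a triangle, when $\sigma(C)=0$.

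From now on, $H$ is a graph as in Theorem~\ref{thm:main} and $L$ is a component of $H$ of order $\ell$. When written without an argument, $k,\mu,\tau,\alpha$, and $\sigma$ refer to $H$. We set
\[
N=\begin{cases} n+\tau-1&\text{if } k=0,\\ \max\{n+\tau-1,\ 2\ell+k-2\}&\text{if } k\geq 1.\end{cases}
\]
Since $k\leq 1+(n-\ell)/3$, we have $4n/3-1\leq N\leq 2n$. By~\cite{BES} and the two colorings in the introduction, it suffices to prove that $r(H)\leq N$ when $H\neq kC_3$.

We will often finish an embedding of a graph $F$ with maximum degree at most two \emph{greedily}, by which we mean the following. Each vertex of $F$ has been assigned to one of several disjoint sets in the host graph, and some induced subgraph of $F$, possibly empty, has been embedded accordingly. Whenever $xy$ is an edge of $F$ and $y$ is an unembedded vertex assigned to a set $W$, every possible image of $x$ is adjacent to all but at most $D$ of the other vertices of $W$. If each set that is still to receive a vertex has at least $2D$ more vertices than are assigned to it, then the remaining vertices can be embedded one at a time.

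We will also need the Tutte--Berge formula~\cite{Berge}, in the following form.

\begin{lemma}[Tutte--Berge formula]\label{lem:TB}
If the largest matching in a graph has $\nu$ edges, then there is a set $Z$ of vertices such that $\nu=|Z|+\sum_i\lfloor c_i/2\rfloor$, where $c_1,c_2,\dots$ are the orders of the components left after deleting $Z$.
\end{lemma}

\subsection{Proof outline}

We show that a coloring of $K_N$ with no monochromatic $H$ must resemble one of the two colorings in the introduction: it has either one almost monochromatic set with nearly $n$ vertices or two such sets with nearly $\ell$ vertices each. Given these sets, we sort the other vertices by their degrees to them and find $H$ by an exact count. This is done in Section~\ref{sec:deduce}.

To find the sets, we apply a regularity lemma and cut the long components of $H$ into shorter paths. As in the connected matching method of \L uczak~\cite{Luc}, these paths can be joined up again provided they are placed in a suitable monochromatic component of the reduced graph. We then try to build a red copy and a blue copy of $H$ independently of each other. If both attempts fail, there are two large sets, covering almost all the vertices, between which one color is missing. Say that this color is blue. Then the main obstacle to a red $H$ is a shortage of disjoint red edges inside the two sets, since we use one such edge for each odd cycle. The Tutte--Berge formula converts this shortage into large blue sets, which either contain $H$ or are the sets we want.

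\subsection{The stability lemma}

Fix $\gamma=10^{-3}$.

\begin{definition}[Almost blue]
A set $A$ of vertices in a red/blue coloring of $K_N$ is \emph{almost blue} if each vertex of $A$ has at most $\gamma n$ red neighbors in $A$.
\end{definition}

\begin{lemma}\label{lem:stab}
If a red/blue coloring of $K_N$ has no monochromatic copy of $H$, then, after possibly exchanging the colors, one of the following holds.
\begin{itemize}
\item \textbf{Case 1:} There is an almost blue set with at least $(1-\gamma)n$ vertices.
\item \textbf{Case 2:} We have $k\geq 1$ and $\ell\geq 3n/5$, and there are two disjoint almost blue sets, each with at least $\ell-\gamma n$ vertices.
\end{itemize}
\end{lemma}

Stability lemmas suited to a single path or even cycle were proved by Gy\'arf\'as, S\'ark\"ozy, and Szemer\'edi~\cite{GSS} and by Conlon, Fox, Sudakov, and Wei~\cite{CFSW}. Like the latter, we will use a reduced graph whose edges may carry both colors and read off the extremal structure from a maximum matching.

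\subsection{Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:stab}}\label{sec:deduce}

We need three exact embedding lemmas. The first is proved by a well-known recoloring argument for claw-free graphs (see~\cite{Sta}).

\begin{lemma}\label{lem:multi}
Let $F$ have maximum degree at most two. The complete multipartite graph with parts of sizes $c_1\geq c_2\geq\dots\geq c_q$ contains $F$ provided that
\[
\sum_{i\geq 1}c_i\geq |F|,\qquad \sum_{i\geq 2}c_i\geq \tau(F),\qquad\text{and}\qquad \sum_{i\geq 3}c_i\geq k(F).
\]
\end{lemma}

\begin{proof}
By allowing empty parts, we may assume that $q\geq 3$. Consider the proper colorings of $F$ whose class sizes $h_1,\dots,h_q$ satisfy
\begin{equation}\label{eq:tails}
\sum_{i\geq t}h_i\leq\sum_{i\geq t}c_i\qquad\text{for all } t.
\end{equation}
A standard coloring is one of them. Choose one that minimizes $\sum_i\max\{h_i-c_i,0\}$, and suppose that $h_i>c_i$ for some $i$. By~\eqref{eq:tails}, there is $j>i$ with $h_j<c_j$. Take the least such $j$, so that~\eqref{eq:tails} is strict for $i<t\leq j$. The classes $i$ and $j$ together induce a union of paths and even cycles. Since $h_i>c_i\geq c_j>h_j$, one of these paths has one more vertex in class $i$ than in class $j$. Exchanging the two colors on this path preserves~\eqref{eq:tails} and decreases the sum we minimized. Hence $h_i\leq c_i$ for every $i$, as required.
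\end{proof}

The second lemma bounds the Ramsey number of $F$ against a matching. Results of this type go back to Faudree, Schelp, and Sheehan~\cite{FSS}.

\begin{lemma}\label{lem:match}
Let $F$ have maximum degree at most two and let $j\geq 1$. If $c\geq\max\{|F|+j-1,\ \tau(F)+2j-1\}$, then every red/blue coloring of $K_c$ contains a red matching with $j$ edges or a blue copy of $F$.
\end{lemma}

\begin{proof}
Suppose there is no such red matching. Apply Lemma~\ref{lem:TB} to the red graph, and order the components so that $c_1\geq c_2\geq\cdots$. Then $|Z|+\sum_i\lfloor c_i/2\rfloor\leq j-1$, so
\[
|Z|\leq j-1,\qquad |Z|+c_1\leq 2j-1,\qquad\text{and}\qquad |Z|+c_1+c_2\leq 2j.
\]
The three sums in Lemma~\ref{lem:multi} are therefore at least $|F|$, $\tau(F)$, and $\max\{\tau(F)-1,0\}\geq k(F)$, respectively. All edges between distinct components are blue, so there is a blue $F$.
\end{proof}

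The third lemma says that a few vertices of modest blue degree may be added to an almost blue set. It uses the switching argument of Sauer and Spencer~\cite{SS}. For a set $A$, we write $X(A)$ for the set of vertices outside $A$ with at least $4\gamma n$ blue neighbors in $A$.

\begin{lemma}\label{lem:absorb}
Let $F$ have maximum degree at most two and $|F|\geq n/2$. If $A$ is almost blue, $|A|\geq |F|-\gamma n$, and $|A\cup X(A)|\geq |F|$, then $A\cup X(A)$ contains a blue copy of $F$ with at most $\gamma n$ vertices outside $A$.
\end{lemma}

\begin{proof}
Let $s=\max\{|F|-|A|,0\}\leq\gamma n$. Since $7s\leq |F|$, there are vertices $x_1,\dots,x_s$ of $F$ at pairwise distance at least four. Their closed neighborhoods are disjoint and no edge joins two of them. Take $s$ vertices of $X(A)$ and extend them, one at a time, to disjoint blue triangles whose other vertices lie in $A$. This is possible because each of them has at least $2\gamma n$ unused blue neighbors in $A$ when its turn comes, and any $2\gamma n$ vertices of $A$ span a blue edge. Embed the closed neighborhood of $x_i$ in the $i$th triangle, with $x_i$ in $X(A)$.

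Call the other vertices of $F$ \emph{free}. Map them injectively to unused vertices of $A$, in such a way that the resulting map $\phi$ sends as few edges of $F$ as possible to red edges. Note that all neighbors of free vertices are mapped into $A$. If some edge is sent to a red edge, then it has a free end $y$. We look for a free vertex $z$, neither equal nor adjacent to $y$, such that $\phi(z)$ is joined in blue to the images of the neighbors of $y$ and $\phi(y)$ is joined in blue to the images of the neighbors of $z$. These conditions exclude at most $3+4\gamma n$ of the at least $n/2-3\gamma n$ free vertices, so $z$ exists. Exchanging $\phi(y)$ and $\phi(z)$ makes every edge at $y$ or $z$ blue and affects no other edge, contradicting the choice of $\phi$.
\end{proof}

Now suppose that $H\neq kC_3$ and that some coloring of $K_N$ has no monochromatic $H$. We derive a contradiction from each case of Lemma~\ref{lem:stab}.

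\subsubsection{Colorings satisfying Case 1 of Lemma~\ref{lem:stab}}

Let $A$ be almost blue with $|A|\geq(1-\gamma)n$, and let $B$ be the set of vertices outside $A\cup X(A)$. As there is no blue $H$, Lemma~\ref{lem:absorb} shows that $|A\cup X(A)|=n-s$ for some $1\leq s\leq\gamma n$. Hence
\begin{equation}\label{eq:B}
|B|=N-n+s\geq\tau+s-1\geq\tau.
\end{equation}
If $B$ contains a red matching with $k$ edges, then we can embed a standard cover of $H$ in the red graph on $B$. Each vertex of $B$ has fewer than $4\gamma n$ blue neighbors in $A$, and $|A|\geq\alpha+8\gamma n$, so the rest of $H$ can be embedded greedily in $A$, giving a red $H$. Therefore $k\geq 1$ and $B$ contains no red matching with $k$ edges.

It is enough to find a union $F$ of components of $H$ such that
\begin{equation}\label{eq:F}
|F|\geq s,\qquad |F|+k-1\leq|B|,\qquad\text{and}\qquad\tau(F)+2k-1\leq |B|.
\end{equation}
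Indeed, Lemma~\ref{lem:match} then gives a blue $F$ in $B$. Lemma~\ref{lem:absorb}, applied to $H-F$ padded with isolated vertices to order $n-s$, gives a blue $H-F$ in $A\cup X(A)$, and together these form a blue $H$.

Suppose first that $n-\ell<s$, and take $F=L$. Since $k\geq 1$, we have
\[
|B|\geq 2\ell+k-2-n+s\geq \ell+k-1.
\]
Moreover, $k\leq 1+\gamma n\leq\ell/3\leq\alpha(L)$, so $\tau(L)+2k-1\leq \ell+k-1$. As $\ell\geq s$, this proves~\eqref{eq:F}.

Suppose now that $n-\ell\geq s$. Let $F$ be a minimal union of components other than $L$ with $|F|\geq s$, and let $C$ be any component of $F$. By minimality, $|F|-|C|\leq s-1$. Since $|C|\leq\lfloor |C|/2\rfloor+\lfloor\ell/2\rfloor+1\leq\mu+1$, we get
\[
|F|+k-1\leq\mu+s+k-1=\tau+s-1.
\]
Next we check that $\tau(C)\leq\sigma+1$. If $C$ is bipartite, then $\tau(C)=\sigma(C)\leq\sigma$. If $C$ is an odd cycle, then some other component of $H$ is not a triangle: this follows from $H\neq kC_3$ when $|C|=3$, and from $\ell\geq |C|$ when $|C|\geq 5$. So in this case $\tau(C)=\sigma(C)+2\leq\sigma+1$. Consequently,
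\[
\tau(F)+2k-1\leq(\sigma+1)+(s-1)+2k-1=\tau+s-1.
\]
By~\eqref{eq:B}, we again have~\eqref{eq:F}.

\subsubsection{Colorings satisfying Case 2 of Lemma~\ref{lem:stab}}

Let $A_1$ and $A_2$ be the two almost blue sets and put $X_i=X(A_i)$. If $|A_i\cup X_i|\geq\ell$, then Lemma~\ref{lem:absorb} gives a blue copy of $L$ that leaves at least $3n/5-2\gamma n$ vertices of $A_{3-i}$ unused. The graph $H-L$ has at most $2n/5$ vertices, so it can be embedded greedily in blue among them, a contradiction. Hence $|A_i\cup X_i|\leq\ell-1$, and so $|X_i|\leq\gamma n$, for $i=1,2$.

Let $B$ be the set of vertices outside $A_1\cup X_1\cup A_2\cup X_2$. Since $k\geq 1$, we have $|B|\geq N-2\ell+2\geq k$. The sets $A_1'=A_1\setminus X_2$ and $A_2'=A_2\setminus X_1$ each have at least $3n/5-2\gamma n\geq\lceil n/2\rceil+8\gamma n$ vertices, and every vertex of $B\cup A'_{3-i}$ has fewer than $4\gamma n$ blue neighbors in $A_i'$. By Lemma~\ref{lem:multi}, $H$ has a proper coloring with classes of sizes at most $\lceil n/2\rceil$, $\lceil n/2\rceil$, and $k$. We map the third class into $B$ and embed the other two greedily in $A_1'$ and $A_2'$. The result is a red $H$, and this contradiction proves Theorem~\ref{thm:main}. \qed

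\section{Proof of Lemma~\ref{lem:stab}}\label{sec:stab}

In this section, $\theta=\gamma/2$, the constant $\delta>0$ is sufficiently small in terms of $\theta$, the constant $\eta>0$ is sufficiently small in terms of $\delta$, and $\epsilon=\eta^2/4$. None of them depends on $H$.

\subsection{Preparation}

For vertex sets $X$ and $Y$ in a graph, not necessarily disjoint, let $d(X,Y)$ be the proportion of pairs in $X\times Y$ that are edges. The pair $(X,Y)$ is \emph{$\epsilon$-regular} if $|d(X',Y')-d(X,Y)|\leq\epsilon$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\geq\epsilon|X|$ and $|Y'|\geq\epsilon|Y|$. In that case, for any such $Y'$, fewer than $\epsilon|X|$ vertices of $X$ have fewer than $(d(X,Y)-\epsilon)|Y'|$ neighbors in $Y'$. We use a version of Szemer\'edi's regularity lemma, due to Conlon, Fox, and Wigderson, in which each part is also regular with itself.

\begin{lemma}[Lemma 2.1 in~\cite{CFW}]\label{lem:reg}
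For all $\epsilon'>0$ and $M_1$, there is $M_2$ such that the vertex set of every sufficiently large graph can be partitioned into parts $V_1,\dots,V_M$ with $M_1\leq M\leq M_2$, whose sizes differ by at most one, so that for each $i$ the pair $(V_i,V_i)$ is $\epsilon'$-regular and at most $\epsilon' M$ of the pairs $(V_i,V_j)$ are not $\epsilon'$-regular.
\end{lemma}

Fix a red/blue coloring of $K_N$ and apply Lemma~\ref{lem:reg} to the red graph with $\epsilon'=\epsilon/2$ and $M_1=\lceil 4/\eta\rceil$. Call a pair of parts \emph{regular} if it is $\epsilon/2$-regular in red. The red and blue densities of a pair $(X,Y)$ add up to $1-|X\cap Y|/(|X||Y|)$, so a regular pair is $\epsilon$-regular in both colors.

The \emph{reduced graph} $\Gamma$ has vertex set $[M]$ and an edge $ij$ for every regular pair $(V_i,V_j)$, including a loop at every vertex. The edge $ij$ receives each color that has density at least $\eta$ in $(V_i,V_j)$, so every edge has one or two colors. The following embedding lemma is standard, but we include the proof because $\Gamma$ has loops. Both it and the next lemma also hold with blue in place of red.

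\begin{lemma}\label{lem:embed}
If there is a homomorphism $\psi$ from $H$ to the red subgraph of $\Gamma$ with $|\psi^{-1}(i)|\leq(1-\eta)|V_i|$ for every $i$, then $K_N$ contains a red $H$.
\end{lemma}

\begin{proof}
We embed the components in turn, sending each vertex $x$ into $V_{\psi(x)}$. At all times, at least $\eta|V_j|$ vertices of $V_j$ are unused. Say that a vertex is \emph{good for $j$} if it currently has at least $3\epsilon|V_j|$ unused red neighbors in $V_j$. Since $(\eta-\epsilon)\eta\geq3\epsilon$, if $ij$ is red, then fewer than $\epsilon|V_i|$ vertices of $V_i$ fail to be good for $j$.

Suppose that the next component is a cycle $x_1x_2\dots x_m$, and write $i_t=\psi(x_t)$. Choose an unused $v_1\in V_{i_1}$ that is good for both $i_2$ and $i_m$, and reserve a set $Y$ of $\lceil\epsilon|V_{i_m}|\rceil$ of its unused red neighbors in $V_{i_m}$. For $t=2,\dots,m-1$, the vertex $v_{t-1}$ has more than $\epsilon|V_{i_t}|$ unused red neighbors in $V_{i_t}\setminus Y$. Among them we can choose $v_t$ to be good for $i_{t+1}$ if $t<m-1$, and to have a red neighbor in $Y$ if $t=m-1$. This neighbor serves as $v_m$. A path is embedded in the same way, without the set $Y$.
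\end{proof}

It is convenient to work in a blow-up of $\Gamma$. For each $i$, choose $U_i\subseteq V_i$ with $|U_i|=\lfloor(1-2\eta)|V_i|\rfloor$, and call these sets \emph{clusters}. Let $G$ be the graph on their union in which distinct vertices $u\in U_i$ and $v\in U_j$ are adjacent if $ij$ is an edge of $\Gamma$, in which case $uv$ receives the same colors as $ij$. Since $N\leq 2n$, each cluster has at most $\eta n$ vertices, $|G|\geq N-5\eta n$, and
\begin{equation}\label{eq:missing}
\text{each vertex of $G$ is non-adjacent to at most $\eta n$ other vertices.}
\end{equation}
By Lemma~\ref{lem:embed}, a monochromatic $H$ in $G$ yields one in $K_N$.

Let $H'$ be obtained from $H$ by deleting edges so as to cut each component with more than $\sqrt n$ vertices into paths, each with between $\sqrt n/3$ and $\sqrt n$ vertices. We call the components of $H'$ \emph{pieces}. A piece is \emph{long} if it is one of these paths and \emph{short} if it is an entire component of $H$. At most $3\sqrt n$ edges are deleted, so
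\begin{equation}\label{eq:pieces}
\tau-3\sqrt n\leq\tau(H')\leq\tau\qquad\text{and}\qquad\alpha(H')\geq\alpha.
\end{equation}

\begin{lemma}\label{lem:connect}
Let $\Gamma'$ be a component of the red subgraph of $\Gamma$ that has a red loop. If $G$ contains a red copy of $H'$ whose long pieces all lie in $\bigcup_{i\in V(\Gamma')}U_i$, then $K_N$ contains a red $H$.
\end{lemma}

\begin{proof}
The copy of $H'$ defines a homomorphism $\psi$ from $H'$ to the red subgraph of $\Gamma$. Any two vertices of $\Gamma'$ are joined by a red walk of length exactly $2M$, since we may walk to the loop and wait there as long as necessary. Give each component of $H$ a direction. Every deleted edge then goes from the last vertex $x$ of one long piece to the first vertex of a long piece $y_1y_2\cdots$. Redefine $\psi$ on $y_1,\dots,y_{2M-1}$ so that it follows a red walk from $\psi(x)$ to $\psi(y_{2M})$. Long pieces have more than $2M$ vertices, so these changes do not interfere with each other and the result is a homomorphism defined on $H$. We have moved at most $6M\sqrt n\leq\eta\min_i|V_i|$ vertices, so Lemma~\ref{lem:embed} applies.
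\end{proof}

\subsection{Proof of Lemma~\ref{lem:stab}}

Suppose that our coloring of $K_N$ has no monochromatic $H$. Then neither does $G$. By a \emph{blue class}, we mean the union of the clusters in a component of the blue subgraph of $\Gamma$.

We first arrange that the red subgraph of $\Gamma$ is connected. If every blue class misses more than $2\eta n$ vertices of $G$, then the blue classes can be divided into two groups, each with more than $2\eta n$ vertices. All edges between the groups are red, so by~\eqref{eq:missing} any two vertices in one group have a common red neighbor in the other, and the red subgraph is connected. Otherwise, we delete the at most $2\eta n$ vertices outside the largest blue class, delete the corresponding vertices of $\Gamma$, and exchange the two colors. In either case, we now have
\[
|G|\geq N-7\eta n\geq n+\tau-8\eta n.
\]

A \emph{split} is a pair of disjoint sets $P,Q\subseteq V(G)$ with $|P|,|Q|\geq\tau-\delta n$ and $|P|+|Q|\geq N-\delta n$ such that one of the two colors appears on no edge between $P$ and $Q$.

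\begin{claim}\label{cl:split}
$G$ has a split.
\end{claim}

\begin{proof}
Suppose not. Then, however we divide the blue classes into two groups, one group has fewer than $\tau-\delta n$ vertices.

Assume first that every blue class has fewer than $\tau-\delta n$ vertices. Let $Y_1$ be a maximal union of blue classes with $|Y_1|<\tau-\delta n$, let $Y_2$ be another blue class, and let $Y_3$ consist of the remaining vertices. As $|Y_1\cup Y_2|\geq\tau-\delta n$, all three sets have fewer than $\tau-\delta n$ vertices. Each of them therefore has at least $|G|-2\tau+2\delta n\geq\alpha+\delta n$ vertices. All edges between them are red, so we can greedily embed the three classes of a standard coloring of $H$ in $Y_1$, $Y_2$, and $Y_3$, a contradiction.

Hence some blue class $X$ has at least $\tau-\delta n$ vertices. Its complement has fewer than $\tau-\delta n$ vertices, so $|X|\geq n+\delta n/2$.

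For each cluster, choose one of the colors of its loop, and call the cluster red or blue accordingly. Thus every cluster is a clique of its own color in $G$. Let $R$ be the union of all red clusters, $B$ the union of the blue clusters in $X$, and $W$ the union of the blue clusters outside $X$.

We will make two attempts to embed $H'$ piece by piece, one in each color. During an attempt, a cluster is \emph{open} if it has at least $\sqrt n$ unused vertices and \emph{closed} otherwise. The closed clusters contain at most $M\sqrt n\leq\eta n$ unused vertices in total. We use two operations.
\begin{itemize}
\item To \emph{pack} a piece is to embed it inside an open cluster of the current color.
\item To \emph{place} a piece \emph{from $U$ to $U'$}, where $U$ and $U'$ are distinct open clusters joined in the current color, is to embed a standard cover of the piece in $U$ and its other vertices in $U'$. This is legitimate if the piece is a path or $U$ has the current color.
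\end{itemize}
The second operation is modeled on the use of a red clique and a blue clique joined in one color in~\cite{BES,BS}.

If $R$ or $B$ were empty, then all clusters in $X$ would have the same color. We could then pack all of $H'$ into $X$ and apply Lemma~\ref{lem:connect}. So $R$ and $B$ are both non-empty, and Lemma~\ref{lem:connect} gives that
\begin{equation}\label{eq:noH}
\text{$G$ has no red $H'$, and no blue $H'$ with all its long pieces in $X$.}
\end{equation}

Let $\tau_0$ and $\tau_1$ be the sums of the vertex cover numbers of the long and the short pieces, respectively. We have $|W|<\tau-\delta n$ and $\tau_0+\tau_1\geq\tau-3\sqrt n$, and clusters have at most $\eta n$ vertices. We can therefore partition $W$ into two unions of clusters $W_0$ and $W_1$ with $|W_0|\leq\tau_0$ and $|W_1|\leq\tau_1$. Put
\[
S=R\cup W_0\qquad\text{and}\qquad T=B\cup W_1,
\]
so that $S$ and $T$ partition $V(G)$. The red attempt will fill up $S$ and the blue attempt will fill up $T$.

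\medskip
\noindent\textbf{The red attempt.} We carry out each of the following steps for as long as possible before moving to the next.
\begin{enumerate}
\item[(R1)] Place long pieces from clusters in $W_0$ to clusters in $B$.
\item[(R2)] Place any remaining pieces from clusters in $R$ to clusters in $T$.
\item[(R3)] Pack any remaining pieces into clusters in $R$.
\end{enumerate}

We check that after (R1), the open clusters in $W_0$ have at most $\eta n$ vertices in total. If the long pieces have run out, then $W_0$ is entirely used, because $\tau_0\geq|W_0|$. If not, there is no red edge between open clusters of $W_0$ and open clusters of $B$. There is no blue edge either, as $X$ is a blue class. So if the assertion fails, then~\eqref{eq:missing} shows that all clusters in $B$ are closed. At most $n-|B|+\eta n$ vertices of $H'$ then remain, while $R$ is unused and $|R|\geq|X|-|B|\geq n-|B|+\delta n/2$. We could therefore pack all remaining pieces into $R$, contradicting~\eqref{eq:noH}.

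Let $\tau_r$ and $\alpha_r$ be the numbers of vertices of $S$ and $T$, respectively, used in (R1) and (R2). Let $S_r$ be the union of $W_0$ and the clusters of $R$ that are closed after (R2), and let $T_r$ be the union of the clusters of $T$ that are closed after (R2). By~\eqref{eq:noH}, some piece is never embedded. Hence every red edge between $S$ and $T$ meets $S_r\cup T_r$, and all clusters of $R$ are closed after (R3). Fewer than $n$ vertices are used altogether, so
\begin{equation}\label{eq:red}
|S_r|\leq\tau_r+O(\eta n),\qquad |T_r|\leq\alpha_r+O(\eta n),\qquad |S|+\alpha_r\leq n+O(\eta n).
\end{equation}

\medskip
\noindent\textbf{The blue attempt.} We start again with all vertices unused and all pieces available, and carry out each of the following steps for as long as possible.
\begin{enumerate}
\item[(B1)] Place short pieces from clusters in $W_1$ to clusters in $S$.
\item[(B2)] Pack remaining short pieces into clusters in $W_1$.
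\item[(B3)] Place any remaining pieces from clusters in $B$ to clusters in $S$.
\item[(B4)] Pack any remaining pieces into clusters in $B$.
\end{enumerate}
Long pieces are embedded only in (B3) and (B4), and so they lie in the blue class $X$. By~\eqref{eq:noH}, some piece is again never embedded. Also, if the short pieces run out in (B1) or (B2), then $W_1$ is entirely used at that moment, because $\tau_1\geq|W_1|$. It follows that after (B1) no blue edge joins open clusters of $W_1$ and $S$, that after (B3) no blue edge joins open clusters of $B$ and $S$, and that at the end all clusters of $T$ are closed.

Let $\tau_b$ and $\alpha_b$ be the numbers of vertices of $T$ and $S$, respectively, used in (B1) and (B3). Let $T_b$ be the union of the clusters of $W_1$ that are closed after (B1) and the clusters of $B$ that are closed after (B3). Let $S_b$ be the union of the clusters of $S$ that are closed after (B3). Then every blue edge between $S$ and $T$ meets $S_b\cup T_b$, and
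\begin{equation}\label{eq:blue}
|T_b|\leq\tau_b+O(\eta n),\qquad |S_b|\leq\alpha_b+O(\eta n),\qquad |T|+\alpha_b\leq n+O(\eta n).
\end{equation}

\medskip
\noindent\textbf{Comparing the attempts.} For $c\in\{r,b\}$, the numbers $\tau_c$ and $\alpha_c$ are the vertex cover number and the independence number of the union of the pieces that were placed, rather than packed, in the corresponding attempt. Applying~\eqref{eq:basic} to this union and to the rest of $H'$, and using~\eqref{eq:pieces}, we obtain
\begin{equation}\label{eq:ratio}
\tau_c\leq2\alpha_c\qquad\text{and}\qquad\alpha-\alpha_c\leq2(\tau-\tau_c).
\end{equation}

There is no edge of either color between $S\setminus(S_r\cup S_b)$ and $T\setminus(T_r\cup T_b)$, so by~\eqref{eq:missing} one of these sets has at most $\eta n$ vertices. Exchanging $S$ with $T$ and red with blue interchanges~\eqref{eq:red} and~\eqref{eq:blue} and preserves~\eqref{eq:ratio}, so we may assume it is the first. Then
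\[
|S|\leq\tau_r+\alpha_b+O(\eta n)\leq\tau_r+n-|T|+O(\eta n).
\]
Since $|S|+|T|\geq n+\tau-8\eta n$, this gives $|S|\geq\tau_r\geq\tau-O(\eta n)$. By~\eqref{eq:ratio}, $\alpha_r\geq\alpha-O(\eta n)$. Now~\eqref{eq:red} gives $|S|\leq\tau+O(\eta n)$, and hence $|T|\geq n-O(\eta n)$. By~\eqref{eq:blue} and~\eqref{eq:ratio}, both $\alpha_b$ and $\tau_b$ are $O(\eta n)$, and so is $|S_b\cup T_b|$. No blue edge joins $S\setminus S_b$ to $T\setminus T_b$. As $\eta$ is small compared with $\delta$, these two sets form a split, a contradiction.
\end{proof}

We will not use connectivity again, so the two colors are once more interchangeable. Fix a split $P,Q$ with $|P|\geq|Q|$ and with no blue edge between $P$ and $Q$. Call a set \emph{red-free} if it spans no red edge of $G$.

\begin{claim}\label{cl:clean}
Every red-free set $I$ contains a set of at least $|I|-\theta n$ vertices that is almost blue in $K_N$.
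\end{claim}

\begin{proof}
Each red edge of $K_N$ inside $I$ lies in a pair $(V_i,V_j)$, possibly with $i=j$, that is not regular or has red density less than $\eta$. There are $O(\eta n^2)$ such edges, so at most $O(\eta n/\gamma)\leq\theta n$ vertices lie in more than $\gamma n$ of them. Delete these vertices.
\end{proof}

If some red-free set has at least $(1-\theta)n$ vertices, then Claim~\ref{cl:clean} puts us in Case 1. We may therefore assume that
\begin{equation}\label{eq:nofree}
\text{every red-free set has fewer than $(1-\theta)n$ vertices,}
\end{equation}
and our goal is to reach Case 2. Let $\nu_1$ and $\nu_2$ be the numbers of edges in largest red matchings of $G[P]$ and $G[Q]$, respectively.

\begin{claim}\label{cl:matching}
$k\geq1$ and $\nu_1+\nu_2\leq k+O(\delta n)$.
\end{claim}

\begin{proof}
Suppose we are given red matchings with $k_P$ edges in $P$ and $k_Q$ edges in $Q$, where $k_P+k_Q=k$. We can assign the vertices of $H$ to $P$ and $Q$ so that $k_P$ of the odd cycles have one edge inside $P$, the other $k_Q$ have one edge inside $Q$, and all remaining edges of $H$ go between $P$ and $Q$. Call these $k$ exceptional edges \emph{inner}. Each component $C$ sends at least $\lfloor|C|/2\rfloor$ vertices to each side. The extra vertex of an odd cycle goes to the side containing its inner edge, while for a path of odd order we may choose the side. In the \emph{initial assignment} we always choose $P$, so that $Q$ receives $\mu+k_Q$ vertices and $P$ receives at most $n-\mu\leq 2n/3$. The inner edges lie in distinct components, so we may embed them on the given matchings. If each side has at least $2\eta n$ more vertices than it receives, then a red $H$ can be completed greedily.

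Assume first that $|Q|\geq\tau+2\delta n$. We show that $\nu_1+\nu_2<k$, which implies the claim. If not, choose matchings as above, start from the initial assignment, and switch the sides of the paths of odd order one at a time. Stop when $Q$ receives $\lfloor\tau+\delta n\rfloor$ vertices or all these paths have been switched. Then $Q$ receives at most $|Q|-\delta n$ vertices. The number received by $P$ is either at most $\alpha-\delta n+1\leq 2n/3-\delta n+1$ or equal to $\mu+k_P\leq\tau$. Since
\[
|P|\geq\frac{N-\delta n}{2}\geq\frac{2n}{3}-\frac{\delta n}{2}-1\qquad\text{and}\qquad |P|\geq|Q|\geq\tau+2\delta n,
\]
there is enough room for a red $H$, a contradiction.

Assume now that $|Q|<\tau+2\delta n$, so that $|P|\geq n-4\delta n$. Put $t=\lceil2\delta n\rceil$ and note that $\tau-t\leq|Q|-\delta n$. We claim that $P$ contains $2t$ disjoint red paths with three vertices each. Otherwise, delete from $P$ a maximal family of such paths, and then delete what is left of any cluster with at most two remaining vertices in $P$. Since $G$ is a blow-up, any red edge in the resulting set would extend to a red path with three vertices. This set is therefore red-free, and it has at least $|P|-6t-2M\geq(1-\theta)n$ vertices, contradicting~\eqref{eq:nofree}. Fix $2t$ such paths.

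If $k<t$, take one edge from each of $k$ of the paths and consider the initial assignment with $k_P=k$. Among the $\mu\geq n/3$ vertices assigned to $Q$, choose $t$ that are at distance at least four in $H$ from each other and from the ends of the inner edges, and reassign them to $P$. The edges of $H$ inside $P$ now form $k$ isolated edges and $t$ further disjoint paths with at most three vertices each, and we embed all of these on our red paths. No edge of $H$ lies inside $Q$. As $Q$ receives at most $\tau-t$ vertices and $P$ at most $2n/3+t$, we can finish greedily, a contradiction.

So $k\geq t\geq 1$. If $\nu_1+\nu_2\geq k+6t$, take one edge from each of $t$ of the paths, together with $k-t$ disjoint red edges that lie inside $P$ or $Q$ and avoid all the paths. Then $k_P\geq t$, so in the initial assignment $Q$ receives at most $\tau-t$ vertices, and we again find a red $H$. Hence $\nu_1+\nu_2<k+6t$.
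\end{proof}

Apply Lemma~\ref{lem:TB} to the red subgraphs of $G[P]$ and $G[Q]$, obtaining sets $Z_1\subseteq P$ and $Z_2\subseteq Q$. Let $I_1$ be the set of vertices that are isolated in the red graph on $P\setminus Z_1$, and let $D_1=P\setminus(Z_1\cup I_1)$. Define $I_2$ and $D_2$ in $Q$ in the same way, and write
\[
a_i=|I_i|,\qquad b_i=|D_i|,\qquad a=a_1+a_2,\qquad b=b_1+b_2.
\]
Two vertices of $D_i$ from the same cluster lie in the same red component of $G[D_i]$, so there are at most $M$ such components and $\nu_i\geq|Z_i|+(b_i-M)/2$. By Claim~\ref{cl:matching},
\[
|Z_1|+|Z_2|+b/2\leq k+O(\delta n).
\]
Since $a+b+|Z_1|+|Z_2|\geq N-\delta n$ and $k\geq 1$, it follows that
\begin{equation}\label{eq:ab}
a+b/2\geq N-k-O(\delta n)\geq\max\{n+\mu,\,2\ell\}-O(\delta n).
\end{equation}
We also have $b/2\leq k+O(\delta n)$, and each $I_i$ is red-free. Hence~\eqref{eq:ab} and~\eqref{eq:nofree} give
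\begin{equation}\label{eq:a}
a\geq n+\sigma-O(\delta n)\qquad\text{and}\qquad a_1,a_2\geq\sigma+\theta n-O(\delta n).
\end{equation}

Say that a union $F$ of components of $H$ \emph{fits on side $i$} if $I_i\cup D_i$ contains a blue copy of $F$ in $G$. This is the case whenever
\begin{equation}\label{eq:fit}
\tau(F)\leq a_i-\delta n\qquad\text{and}\qquad|F|\leq a_i+b_i-2\delta n.
\end{equation}
To see this, assign an independent set of $\min\{\alpha(F),\max\{\lceil b_i-\delta n\rceil,0\}\}$ vertices of $F$ to $D_i$. At most $a_i-\delta n$ vertices are left, and we assign them to $I_i$. Every edge of $G[I_i\cup D_i]$ that meets $I_i$ is blue, so $F$ can be embedded greedily.

Let $\lambda=\theta/20$. The last claim says that there is not enough room for $L$ on either side.

\begin{claim}\label{cl:L}
$a_i+b_i<\ell+\lambda n$ for $i=1,2$.
\end{claim}

\begin{proof}
Put $f_i=a_i+\min\{b_i,a_i/2\}$. Since $\tau(F)\leq2|F|/3$, condition~\eqref{eq:fit} shows that $F$ fits on side $i$ whenever $|F|\leq f_i-\lambda n$. Either $f_1+f_2=a+b$ or $f_1+f_2\geq a+a_i/2$ for some $i$, so~\eqref{eq:ab} and~\eqref{eq:a} imply that
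\begin{equation}\label{eq:f}
f_1+f_2\geq n+\min\{\mu,\ \sigma+\theta n/2\}-O(\delta n).
\end{equation}

Suppose the claim fails. The two sides play the same role in what follows, so we may assume that $\ell\leq a_1+b_1-\lambda n$. As $\tau(L)\leq\sigma+2$, it follows from~\eqref{eq:a} and~\eqref{eq:fit} that $L$ fits on side $1$. Starting from $F=L$, add components to $F$ for as long as this can be done with $|F|\leq f_1-\lambda n$. The final $F$, which may be $L$ itself, fits on side $1$. In particular, $F\neq H$. Let $\ell'$ be the order of a largest component of $H-L$. Then
\[
|F|>f_1-\lambda n-\ell'\qquad\text{and}\qquad \sigma\geq\frac{\ell-3}{2}+\frac{\ell'-3}{2}\geq\ell'-3.
\]

If $n-\ell-\ell'\leq\theta n/2$, then~\eqref{eq:a} gives
\[
n-|F|\leq n-\ell\leq\sigma+3+\theta n/2\leq a_2-\lambda n\leq f_2-\lambda n.
\]
Otherwise, $\mu\geq\lfloor\ell/2\rfloor+\lfloor\ell'/2\rfloor+(n-\ell-\ell')/3\geq\ell'-1+\theta n/6$. Then~\eqref{eq:f} gives $f_1+f_2\geq n+\ell'+\theta n/6-O(\delta n)$, and so
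\[
n-|F|<n-f_1+\lambda n+\ell'\leq f_2+\lambda n-\theta n/6+O(\delta n)\leq f_2-\lambda n.
\]
In both cases $H-F$ fits on side $2$. Thus $G$ contains a blue $H$, a contradiction.
\end{proof}

By Claim~\ref{cl:L}, $a+b<2\ell+2\lambda n$. Since~\eqref{eq:ab} gives $a+b\geq 4n/3-O(\delta n)$, we conclude that $\ell\geq3n/5$. Using~\eqref{eq:ab} once more,
\[
a=2(a+b/2)-(a+b)\geq2\ell-2\lambda n-O(\delta n).
\]
Each $a_i$ is less than $\ell+\lambda n$, so each is at least $\ell-3\lambda n-O(\delta n)\geq\ell-\theta n$. Applying Claim~\ref{cl:clean} to $I_1$ and $I_2$, we obtain two disjoint almost blue sets with at least $\ell-\gamma n$ vertices each. As $k\geq1$ by Claim~\ref{cl:matching}, the coloring satisfies Case 2. \qed

\end{document}
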